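\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\ra{\rangle}
\def\la{\langle}
\def\tr{\mathop{\rm tr}}
\def\E{\mathbb{E}}

\begin{document}

\title{Quantifying distillable entanglement\\
in\\
pseudo-pure GHZ states of many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $N$ separated parties can distill
$\epsilon-O(N^{-1/2}\log^{3/2}N)$ perfect GHZ states per copy from an
$N$-qubit GHZ state of visibility $\epsilon$ in white noise. Since $\epsilon$
GHZ states per copy suffice to prepare this state, the rate becomes optimal
and the conversion reversible as $N$ grows. The method extends to any noise
in which no single pattern of bit flips is likely.
\end{abstract}

\maketitle

Entanglement is a resource because distant parties cannot create it by local
operations and classical communication (LOCC). For $N$ parties a natural unit
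is the GHZ state $|\Phi^+\ra$, where
$|\Phi^\pm\ra=(|{\bf 0}\ra\pm|{\bf 1}\ra)/\sqrt2$, ${\bf 0}=0\cdots0$ and
${\bf 1}=1\cdots1$. Two numbers say what a mixed state $\rho$ is worth in this
unit. The distillable entanglement $D(\rho)$ is the largest number of GHZ
states per copy that LOCC can extract from $\rho^{\otimes n}$. The cost
$E_C(\rho)$ is the smallest number per copy from which LOCC can prepare it. In
both cases the error in trace norm must vanish as $n\to\infty$ at fixed $N$.
One always has $D\le E_C$, but for mixed states either number is rarely known.

Sackett {\it et al} \cite{sack} prepared a noisy GHZ state of four ions. Pati
\cite{pati} modelled it, up to a local phase, by the pseudo-pure state
\begin{equation}
\rho_\epsilon=\epsilon\,|\Phi^+\ra\la\Phi^+|+(1-\epsilon)\frac{I}{2^N}
\label{pp}
\end{equation}
with $N=4$ and $\epsilon=0.54$. For general $N$ he projected it onto an
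effective two-qubit space and assigned to it the fraction
$\xi=2^N\epsilon/[4+\epsilon(2^N-4)]$ of the entanglement of the pure state.
This fraction tends to one for large $N$. However, the projection succeeds
only with probability $\epsilon/\xi$, so the figure per copy is $\epsilon$.
Moreover, it acts jointly on $N-1$ particles. This leaves open whether
$N$ {\em separated} parties can collect the amount $\epsilon$.

The standard protocols stay a finite distance below $\epsilon$ however large
$N$ is. Let $h$ be the binary entropy, with logarithms to base two. As
$N\to\infty$, the hashing protocol of Maneva and Smolin \cite{ms} yields
$1-2h(\frac{1-\epsilon}{2})$. Its refinement by Chen and Lo \cite{cl} yields
$\epsilon-h(\frac{1-\epsilon}{2})$, which is also the conference key rate of
Epping {\it et al} \cite{epp}. The optimized hashing of Hostens, Dehaene and
De Moor \cite{hdd} gives at most $2\epsilon-1$. Negative values mean zero
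yield. A recurrence step that compares the bits of two copies
\cite{mur,hp,par} removes almost all the noise, but leaves only
$\epsilon^2/2$ states per copy. Degenerate codes \cite{hc} and counter gates
\cite{rs} improve thresholds and finite-size yields. We know of no earlier
protocol whose yield tends to $\epsilon$ for any $0<\epsilon<1$.

Here we show that {\em the full amount $\epsilon$ can be collected as $N$
grows}. For all $N\ge2$ and $0\le\epsilon\le1$,
\begin{equation}
\epsilon-c\,\frac{(\log N)^{3/2}}{\sqrt N}\;\le\;D(\rho_\epsilon)\;\le\;
E_C(\rho_\epsilon)\;\le\;\epsilon ,
\label{main}
\end{equation}
where $c$ denotes a universal constant throughout. The last inequality holds
because the parties can use a GHZ state with probability $\epsilon$ and prepare
$I/2^N$ otherwise. The first is the main result.

We also prove a version for an arbitrary $N$-qubit state. Write $\bar x$ for
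the complement of a bit string $x$, and define
\begin{equation}
P=\rho_{\bf 00}+\rho_{\bf 11},\qquad C=2|\rho_{\bf 01}|,\qquad
p=\max_{x\ne{\bf 0},{\bf 1}}(\rho_{xx}+\rho_{\bar x\bar x}).
\end{equation}
Thus $P$ and $C$ are the population and coherence reported in GHZ experiments,
and $p$ is the probability of the likeliest pattern of flips. Put
\begin{equation}
K(P,C)=P\Big[1-h\Big(\frac{P-C}{2P}\Big)\Big],\qquad K(0,0)=0 .
\end{equation}
Then {\em every state satisfies}
\begin{equation}
D(\rho)\ge K(P,C)-c\,[\log(1/p)]^{-1/10},
\label{gen}
\end{equation}
{\em and every permutation-invariant state satisfies}
\begin{equation}
D(\rho)\ge K(P,C)-c\,N^{-1/5}\log N .
\label{sym}
\end{equation}
We will see that the term $K(P,C)$ cannot be improved.

We first bring the state to the normal form of D\"ur and Cirac \cite{dc}. A
local phase makes $\rho_{\bf 01}$ real and nonnegative. Party $j$ then applies
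${\rm diag}(1,e^{2\pi i\ell_j/3})$, with the $\ell_j$ uniformly random subject
to $\sum_j\ell_j\equiv0\pmod 3$. This removes $\rho_{xy}$ unless $x-y$ is a
constant vector. Finally, with probability $1/2$ all parties flip their bits.
The values of $P,C,p$ are unchanged, permutation invariance is preserved if
present, and the state becomes
\begin{equation}
\rho=P\sigma+\sum_{x\ne{\bf 0},{\bf 1}}q_x|x\ra\la x|,\qquad
\sigma=(1-\eta)|\Phi^+\ra\la\Phi^+|+\eta|\Phi^-\ra\la\Phi^-|,
\label{normal}
\end{equation}
with $q_x=q_{\bar x}\le p/2$ and $\eta=(P-C)/2P$. It suffices to prove the
lower bounds for such states. Note that $K=P\varphi(C/P)$, where
$\varphi(z)=1-h(\frac{1-z}{2})$ is convex and increasing on $[0,1]$, with
$\varphi(0)=0$ and $\varphi(1)=1$. In particular $K\le C$.

We regard each copy of (\ref{normal}) as carrying an unknown {\em label}
$v\in\{0,\pm1\}^N$. The label of $\sigma$ is zero, and that of $|x\ra$ has
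entries $v_j=x_j-x_1$. Labels of different copies are independent, and their
law is {\em symmetric}, by which we mean invariant under $v\to-v$. The vector
$b=v\bmod2$ vanishes only if $v=0$. Each of its nonzero values has probability
at most $p$.

Labels are probed with the counter gate of Riera-S\`abat {\it et al}
\cite{rs}. Suppose the parties borrow $t$ GHZ states, that is, the state
$2^{-t/2}\sum_{z=0}^{2^t-1}|z\ra^{\otimes N}$, and choose a set $\mathcal S$ of
copies. Each party coherently adds its bits in $\mathcal S$ to its register
modulo $2^t$, measures the register and announces the result $y_j$. The Kraus
operator is $2^{-t/2}$ times the projector onto the strings with
\begin{equation}
\sum_{i\in\mathcal S}\big(x^{(i)}_j-x^{(i)}_1\big)\equiv y_j-y_1\pmod{2^t}
\quad\mbox{for all }j .
\end{equation}
The summand vanishes on the span of $|{\bf 0}\ra$ and $|{\bf 1}\ra$. Hence the
parties learn $\sum_{i\in\mathcal S}v^{(i)}\bmod 2^t$, and for given labels
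{\em no copy is disturbed}. We call this a comparison of cost $t$. It reduces
distillation to a classical search, as follows.

\medskip
\noindent{\bf (A)} {\em Suppose that a procedure of comparisons and discards on
$n$ copies costs at most $(\alpha+o(1))n$. Suppose that, with probability
tending to one, it keeps at least $(P-\beta-o(1))n$ copies, all with label
zero. Then}
\begin{equation}
D(\rho)\ge K(P,C)-\alpha-\beta-p .
\label{red}
\end{equation}

To prove this we may assume that the right side is positive. The discards
depend only on the labels and on independent random choices, so on success the
kept copies are independent copies of $\sigma$. Their signs are found by
breeding \cite{bbp,ms}. A GHZ state that controls local CNOT gates onto a set
of copies, and is then measured in the $X$ basis, reveals the product of their
signs. Random sets identify all the signs at a cost of $h(\eta)+o(1)$ per kept
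copy, and one party corrects them. After the borrowed states are returned, the
gain per input copy tends to at least
$(P-\beta)(1-h(\eta))-\alpha\ge K-\alpha-\beta$.

It remains to supply the first loan. Since $C\ge K>p$, the state is
distillable, by the following argument of Ref.~\cite{dc}. Each party projects
$m$ copies onto the span of $|0\ra^{\otimes m}$ and $|1\ra^{\otimes m}$, which
raises every matrix element of $\rho$ to the power $m$. All parties except $1$
and $j$ then project onto $|+\ra$. Up to a common factor, the two remaining
qubits have coherence $(C/2)^m$ between $|00\ra$ and $|11\ra$. Their
populations of $|01\ra$ and $|10\ra$ are at most $2^{N-2}(p/2)^m$. For large
$m$ the partial transpose is not positive, so Bell pairs can be distilled at a
positive rate \cite{hhh,bdsw}. Teleportation turns these into GHZ states.

The loan can therefore be made from $O(n)$ extra copies, with a constant that
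may depend on $\rho$. We run the procedure on $R$ successive batches of $n$
copies, each borrowing the states returned by the previous one. The errors add
up to $R\cdot o(1)$, and the extra copies form a fraction $O(1/R)$ of the
input. Letting $n\to\infty$ and then $R\to\infty$ proves (A).

From now on we think of $n$ fixed slots. A discarded copy leaves an empty slot,
which has label zero and contributes nothing to later sums. We need the
following form of the hashing argument of Ref.~\cite{hdd}. For a space $U$ of
$\mathbb F_2$-linear functionals of $b$, let $H(U)$ be the entropy of their
joint values under a given law $Q$.

\medskip
\noindent{\bf (B)} {\em Suppose that the empirical distribution of $b$ over the
slots converges in probability to a known law $Q$, and that}
\begin{equation}
H(U)-H(U')\le\lambda(\dim U-\dim U')\quad\mbox{\em for all subspaces }
U'\subset U.
\label{sw}
\end{equation}
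{\em Then $(\lambda+o(1))n$ comparisons with $t=1$, on independent uniformly
random sets, reveal the values of $U$ in all slots with probability tending to
one.}

Indeed, take as candidates the lists of values whose empirical distribution is
within $o(1)$ of that given by $Q$. The true list is a candidate with
probability tending to one. A wrong candidate differs from it by a nonzero
$n\times\dim U$ binary matrix, whose kernel is a proper subspace $U'$. This
candidate passes $m$ comparisons with probability $2^{-m(\dim U-\dim U')}$. By
the method of types \cite{ck}, at most $2^{n[H(U)-H(U')+o(1)]}$ candidates
agree with the true list on $U'$. A union bound over these candidates and the
finitely many $U'$ proves (B).

In particular, suppose $Q(b_j=1)\le\theta\le1/2$ for every $j$. We can apply
(B) to each coordinate, using the same comparisons. This finds all nonzero
labels at a cost of $h(\theta)$ per slot. We call it the {\em clean-up}. It is
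cheap only when flips are rare, so most noisy copies must be found in another
way.

The new step is to use integer sums. We arrange the slots in $k\times k$
squares and compare every row and every column, with
$t=\lceil\log(2k+1)\rceil$. The sums have entries in $[-k,k]$, so they are
obtained exactly. The cost per slot is
\begin{equation}
\kappa(k)=\frac{2\lceil\log(2k+1)\rceil}{k},
\end{equation}
which is small for large $k$ and {\em does not depend on $N$}. A row and a
column share exactly one slot. If its label is zero, the two sums are
independent. If it holds noise, they are weakly correlated, and the $N$ parties
supply many samples of this correlation. Covariances are used in the same way
to recover a support from few linear measurements \cite{pv,rmt}, with repeated
observations in the role of our parties.

We now prove (\ref{main}). For $\rho_\epsilon$, a label is zero with
probability $\epsilon$ and otherwise comes from a uniformly random string. Put
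$M=\lfloor N/2\rfloor$ and $u_l=v_{2l-1}-v_{2l}$ for $l=1,\dots,M$. For a
random string the $u_l$ are independent. Each is $0$ with probability $1/2$ and
$\pm1$ with probability $1/4$ each, so that
$\E\,e^{su_l}=\cosh^2(s/2)\le e^{s^2/4}$.

Fix a slot, and condition on which slots of its square hold random strings.
Write the sums of $u_l$ over its row and column as $u_l+A_l$ and $u_l+B_l$.
These $3M$ variables $u_l,A_l,B_l$ are independent, and
$\E\,e^{sA_l},\E\,e^{sB_l}\le e^{ks^2/4}$. The parties compute the score
\begin{equation}
T=\sum_{l=1}^M(u_l+A_l)(u_l+B_l)
\end{equation}
and discard the copy if $T\ge M/4$.

The exponent in $\exp[\pm(u_l+A_l)(u_l+B_l)/k^2]$ is affine in each of $A_l$
and $B_l$. Its expectation therefore does not decrease when we replace first
$A_l$, and then $B_l$, by independent centred Gaussians of variance $k/2$. For
such Gaussians,
\begin{equation}
(u+A)(u+B)=\tfrac14(2u+A+B)^2-\tfrac14(A-B)^2
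\end{equation}
is a difference of independent squares. Gaussian integration gives, for fixed
$u_l$,
\begin{equation}
\E\exp\Big[\pm\frac{(u_l+A_l)(u_l+B_l)}{k^2}\Big]\le
\Big(1-\frac1{4k^2}\Big)^{-1/2}
\exp\Big[\pm\frac{u_l^2}{k^2(1\mp 1/(2k))}\Big].
\label{mgf}
\end{equation}
Let $k\ge4$. The prefactor is then at most $e^{0.13/k^2}$. For a random string
and the lower sign, the last factor averages to
\begin{equation}
\tfrac12(1+e^{-\mu})\le e^{-\mu/2+\mu^2/8}\le e^{-0.43/k^2},
\qquad \frac{8}{9k^2}\le\mu=\frac{1}{k^2(1+1/(2k))}\le\frac1{k^2}.
\end{equation}
Markov's inequality now gives
\begin{align}
\Pr(T\ge M/4\mid v=0)&\le e^{(0.13-0.25)M/k^2},\nonumber\\
\Pr(T<M/4\mid\mbox{random string})&\le e^{(0.25+0.13-0.43)M/k^2}.
\end{align}
Both are at most $\theta=e^{-M/(20k^2)}$.

Different squares are independent, so the law of large numbers applies. A
fraction at most $\theta+o(1)$ of the slots lose a copy with label zero, and a
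fraction at most $\theta+o(1)$ retain a nonzero label. If $\theta\le1/2$, the
clean-up removes the latter, and (A) applies with
$\alpha=\kappa(k)+h(\theta)$ and $\beta=\theta$.

For $\rho_\epsilon$ we have $P\ge\epsilon$, $p\le2^{1-N}$ and
$P\eta=(1-\epsilon)2^{-N}$. By concavity, $Ph(\eta)\le h(P\eta)\le h(2^{-N})$.
Hence, whenever $k\ge4$ and $\theta\le1/2$,
\begin{equation}
D(\rho_\epsilon)\ge\epsilon-\kappa(k)-\theta-h(\theta)-h(2^{-N})-2^{1-N}.
\label{explicit}
\end{equation}
For large $N$ take $k=\lfloor\sqrt{M/(10\ln N)}\rfloor$. Then
$\theta\le N^{-1/2}$ and $\kappa(k)=O(N^{-1/2}\log^{3/2}N)$. This proves
(\ref{main}), the remaining values of $N$ being absorbed into $c$.

For other kinds of noise the parties do not supply independent samples, and we
use second moments instead. Let $v+A$ and $v+B$ be the vector sums over the row
and column of a slot with label $v$.

\medskip
\noindent{\bf (C)} {\em Suppose that the labels in a square are independent
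with a common symmetric law. Let $\Pi$ be an orthogonal projector on
$\mathbb R^N$, let $\Gamma=\E\,(\Pi v)(\Pi v)^{\sf T}$, and let $\tau>0$.
Discard a copy if its score $T=\la\Pi(v+A),\Pi(v+B)\ra$ is at least $\tau$.
Then}
\begin{equation}
\Pr(v=0,\mbox{ discarded})+\Pr(\|\Pi v\|^2\ge2\tau,\mbox{ kept})\le
\frac{k^2\tr\Gamma^2}{\tau^2}.
\label{cheb}
\end{equation}

To see this, note that $v,A,B$ are independent and have mean zero. The three
terms in
\begin{equation}
T-\|\Pi v\|^2=\la\Pi v,\Pi B\ra+\la\Pi A,\Pi v\ra+\la\Pi A,\Pi B\ra
\end{equation}
are therefore uncorrelated, and their second moments add up to
$[2(k-1)+(k-1)^2]\tr\Gamma^2\le k^2\tr\Gamma^2$. The two events in
(\ref{cheb}) are disjoint, and each forces $|T-\|\Pi v\|^2|\ge\tau$.
Chebyshev's inequality proves (C).

For a permutation-invariant state, let $\Pi$ project onto the vectors whose
entries sum to zero. If $x$ has a fraction $w$ of ones, then
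$\|\Pi v\|^2=Nw(1-w)\le N/4$. By permutation invariance $\Gamma$ is a multiple
of $\Pi$, so $\tr\Gamma^2\le(N/4)^2/(N-1)\le N$. Take
$k=\lceil N^{1/5}\rceil$ and $\tau=N^{4/5}$. The right side of (\ref{cheb}) is
then $O(N^{-1/5})$.

The test treats all parties alike. After it, the probability that $b_j=1$
therefore equals the expected fraction of pairs of parties whose bits disagree.
This is $2\,\E\|\Pi v\|^2/(N-1)$, which is $O(N^{-1/5})$ by (\ref{cheb}). The
test and the clean-up thus each cost $O(N^{-1/5}\log N)$. Also $p\le2/N$,
because the orbit of a pair $\{x,\bar x\}$ under permutations has at least
$N/2$ members. Now (A) proves (\ref{sym}).

Without symmetry, one kind of noise can hide another, and we repeat the test
with different projectors. Fix an integer $a\ge8$ and set
\begin{equation}
k=a^2,\qquad r=64a^9,\qquad\lambda=\frac{8\log a}{a}.
\end{equation}
Given the current law of the label in a slot, choose a space $U$ of functionals
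of $b\in\mathbb F_2^{N-1}$ that minimizes $H(U)-\lambda\dim U$. Similar
subspaces occur in the linear source coding of Ref.~\cite{lal}. If $U$ has
codimension less than $r$, we stop testing. Otherwise there is a set $J$ of $r$
coordinates that are linearly independent modulo $U$. Minimality gives
\begin{equation}
H(b_J)\ge H(U+{\rm span}\,J)-H(U)\ge\lambda r .
\label{big}
\end{equation}

This large entropy forces the covariance to be spread over many directions. Let
$\gamma_1,\dots,\gamma_r$ be the eigenvalues of $\E\,v_Jv_J^{\sf T}$, whose sum
is at most $r$. We claim that
\begin{equation}
\sum_{\gamma_l\le a}\gamma_l\ge r/a .
\label{spread}
\end{equation}
Let $Y$ be $v_J$ plus independent Gaussian noise of variance $1/L$ in each
coordinate, with $L=8\ln a$. Rounding a coordinate of $Y$ recovers that of
$v_J$ except with probability at most $e^{-L/8}=1/a$. Fano's inequality and the
Gaussian bound on mutual information give
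\begin{equation}
H(b_J)\le H(b_J|Y)+I(v_J;Y)\le r\,h(1/a)+\tfrac12\sum_l\log(1+L\gamma_l).
\end{equation}
The first term is at most $2(r/a)\log a$. For $\gamma>a$, concavity gives
$\log(1+L\gamma)\le(\gamma/a)\log(1+La)$. Since $1+La\le a^3$, the eigenvalues
above $a$ contribute at most $\frac32(r/a)\log a$. If (\ref{spread}) failed,
the others would contribute at most $\frac12L(r/a)\log e=4(r/a)\log a$. The
total would be less than $\lambda r$, contrary to (\ref{big}). This proves
(\ref{spread}).

Let $\Pi$ project onto the span of the eigenvectors with $\gamma_l\le a$,
viewed inside $\mathbb R^N$. Then
\begin{equation}
\tr\Gamma^2\le ar,\qquad\E\|\Pi v\|^2\ge r/a,\qquad\|\Pi v\|^2\le r .
\end{equation}
The last two relations imply that $\|\Pi v\|^2\ge r/(2a)$ with probability at
least $1/(2a)$. We apply (C) with $\tau=r/(4a)$. The right side of (\ref{cheb})
is at most $16a^7/r=1/(4a^2)$. The probability of a nonzero label therefore
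drops by at least $1/(2a)-1/(4a^2)\ge1/(4a)$. We then choose $U$ afresh and
continue, and after at most $4a$ rounds we must stop.

The hypotheses of (C) can be maintained in every round. Divide the slots into
blocks indexed by $(i_1,\dots,i_{4a})\in\{1,\dots,k^2\}^{4a}$. In round $s$, a
square consists of the slots that differ only in $i_s$. Before that round, the
label in a slot depends only on the initial labels of the slots that share its
indices $i_s,\dots,i_{4a}$. The labels in each square are thus independent.

All positions in a square are equivalent under permutations of rows and
columns, so by induction all slots have the same law. This law stays symmetric,
because negating all labels in a square changes no score. Discarding never
raises the probability of a nonzero value of $b$. The successive laws, and
hence the projectors, are determined in advance by $\rho$. Finally, different
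blocks are independent, so empirical distributions converge as (B) requires.

When we stop, $U$ satisfies (\ref{sw}) by minimality. We apply (B) and discard
every copy on which $U$ does not vanish. Since $U$ has codimension less than
$r$, fewer than $2^r$ values of $b$ survive. The remaining nonzero labels have
total probability at most $2^rp$.

Now let $a$ be the largest integer with $128a^9\le\log(1/p)$, and suppose that
$a\ge8$. Then $2^rp\le\sqrt p\le1/a$, so the clean-up costs at most $h(1/a)$.
Altogether (A) applies with
\begin{equation}
\alpha=4a\,\kappa(a^2)+\lambda+h(1/a),\qquad
\beta=4a\cdot\frac{1}{4a^2}=\frac1a .
\end{equation}
Hence $\alpha+\beta+p=O(a^{-1}\log a)=O([\log(1/p)]^{-1/10})$. If $a<8$, then
$\log(1/p)$ is bounded and (\ref{gen}) is trivial for large enough $c$. If
$p=0$, there are no noisy copies and (A) applies directly. This proves
(\ref{gen}).

To see how sharp these rates are, consider a state of the form (\ref{normal})
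with $C>0$. Split the parties according to the bits of a string $x$ that
attains $p$. Across this cut, the part of $\rho$ on the span of
$|{\bf 0}\ra,|{\bf 1}\ra,|x\ra,|\bar x\ra$ is a two-qubit Bell-diagonal state
with unnormalized weights $(P\pm C)/2$, $p/2$, $p/2$. The rest is separable.

The relative entropy of entanglement across any cut is convex, and it is an
upper bound on $D$ \cite{ved,rains}. For a Bell-diagonal state with largest
weight $F$, it equals $1-h(F)$ if $F\ge1/2$ and zero otherwise \cite{ved}. So
$D=0$ if $C\le p$. If $C>p$, the properties of $\varphi$ give
\begin{equation}
D(\rho)\le K(P+p,C-p)\le K(P,C-p)\le\Big(1-\frac pC\Big)K(P,C).
\label{up}
\end{equation}
Together with (\ref{gen}), this gives a necessary and sufficient condition.
{\em For any sequence of states of the form (\ref{normal}) with $K$ bounded
away from zero, $D/K\to1$ if and only if $p\to0$.}

The relative entropy also bounds the secret key across a cut \cite{hhho}, and
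each GHZ state yields one bit of conference key. The conference key rate of a
state (\ref{normal}) therefore obeys the same lower and upper bounds. For
$\rho_\epsilon$ it tends to $\epsilon$.

The correction in (\ref{main}) cannot be exponentially small. The multipartite
squashed entanglement \cite{yang}, with a trivial extension, gives
$D(\rho)\le[\sum_jS(\rho_j)-S(\rho)]/N$. Here $S$ is the von Neumann entropy
and the $\rho_j$ are the one-party marginals. For $\rho_\epsilon$ these are
maximally mixed, and $S(\rho_\epsilon)=h(F)+(1-F)\log(2^N-1)$ with
$F=\epsilon+(1-\epsilon)2^{-N}$. For fixed $0<\epsilon<1$ this gives
\begin{equation}
D(\rho_\epsilon)\le\epsilon-\frac{h(\epsilon)}{N}+O(2^{-N}).
\label{sq}
\end{equation}
Since $\log(1/p)=N+O(1)$ for this state, the exponent $1/10$ in (\ref{gen})
cannot be raised above one.

On the other hand, Pati's projection is local across the cut between one party
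and the rest. It leaves unnormalized Bell weights $F$ and three times
$(1-\epsilon)2^{-N}$. Two-party hashing \cite{bdsw} then yields
$\epsilon-O(N2^{-N})$ Bell pairs per copy. Each GHZ state carries one ebit
across this cut, so $E_C(\rho_\epsilon)\ge\epsilon-O(N2^{-N})$. Thus
\begin{equation}
\frac{h(\epsilon)}{N}-O(N2^{-N})\;\le\;
E_C(\rho_\epsilon)-D(\rho_\epsilon)\;\le\;c\,\frac{(\log N)^{3/2}}{\sqrt N}.
\label{gap}
\end{equation}
The state is irreversible at every large $N$, and becomes reversible in the
limit.

For the four-ion model, $P=0.5975$, $C=0.54$ and $p=0.0575$. The first
inequality in (\ref{up}) gives $D<0.29$, so the factor $\xi=0.824$ of
Ref.~\cite{pati} cannot be read as a yield. If the visibility $0.54$ is kept
while $N$ grows, the optimal yield tends to $0.54$. In the same limit, hashing
gives at most $0.08$ and a recurrence step about $0.15$.

Thus a pseudo-pure GHZ state of many particles is worth $\epsilon$ perfect GHZ
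states in the limit, whether one prepares it, distills it or turns it into a
key. The noisy copies can be located at vanishing cost, so that white noise
does no more harm than a heralded loss. What remains open is the order of the
gap in (\ref{gap}), which lies between $1/N$ and $N^{-1/2}\log^{3/2}N$.

\vskip 1cm

\noindent
{\bf Note:} The results assume ideal local operations and many copies. The
constants have not been optimized, and (\ref{explicit}) is useful only for very
large $N$. It does not improve the known yields for four ions.

\end{document}
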